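\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newenvironment{dfn}{\medskip\refstepcounter{thm}
\noindent{\bf Definition \thethm\ }}{\medskip}
\newenvironment{remark}{\begin{trivlist}
\item[\hskip \labelsep {\bfseries Remark}]}{\end{trivlist}}
\newenvironment{notes}{\begin{trivlist}
\item[\hskip \labelsep {\bfseries Notes}]}{\end{trivlist}}
\newenvironment{proof}{\medskip\noindent{\it Proof}:\ }{\hfill$\square$\medskip}

\def\eq#1{{\rm(\ref{#1})}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\T{{\mathbb T}}
\def\U{{\rm U}}
\def\SU{{\rm SU}}
\def\Gtwo{{\rm G}_2}
\def\cR{{\mathcal R}}
\def\cT{{\mathcal T}}
\def\cS{{\mathcal S}}
\def\Re{\mathop{\rm Re}\nolimits}
\def\Im{\mathop{\rm Im}\nolimits}
\def\sech{\mathop{\rm sech}\nolimits}

\begin{document}

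\title{The Classification of $\U(1)$-Invariant\\ Associative $T^2$-Cones in $\R^7$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This article determines, for every circle subgroup of $\Gtwo$, which
invariant \emph{associative cones} in $\R^7$ are cones over a torus.
The special Lagrangian (SL) ones are known, so our concern is with
\emph{full} tori in $\cS^6$, those lying in no hyperplane. The main result,
Theorem \ref{main}, shows that full invariant tori exist exactly when no
weight of the circle vanishes. They are then embedded, and their union is
dense in $\cS^6$ but has measure zero. For the weights $(2,-1,-1)$ they
correspond bijectively to the rationals in $(\frac32,\sqrt3)$. For the other
non-zero weights there is one torus for each rational in an explicit
interval, and the remaining tori form one-parameter families labelled by two
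rational \emph{periods}. It is natural to hope that the periods determine
the family. We show that this fails for all such weights and prove the
sharp substitute: at most two families have the same periods.

The starting point is the work of Lotay \cite{Lotay}, who derived the
differential equations for these cones for all weights and studied the
weights $(2,-1,-1)$. He asserts in \cite[Theorem 4.4]{Lotay} that the
generic solution then closes up; we shall see that this needs correcting.
Kong, Terng and Wang \cite{KTW} identified the equations with the periodic
$\Gtwo$ Toda lattice, and Carberry and Wang \cite{CW}, following
\cite{BPW}, attached spectral curves to non-isotropic holomorphic tori in
$\cS^6$. Neither paper decides which full solutions are doubly periodic. In
the SL case this was done by Haskins \cite{Haskins} and Joyce
\cite{Joyce}. Aslan \cite{Aslan} studied the analogous equations in
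$\C{\mathbb P}^3$, where the conserved quantities fill a rectangle, as they
do here.

Section \ref{s2} recalls the equations and treats the two exceptional
choices of weights.

In Section \ref{s3} we find a second conserved quantity and describe the
level sets. Section \ref{s4} expresses the closing conditions through
explicit integrals. The tools in both sections come from the classical
theory of the \emph{Neumann system} and of finite-gap potentials
\cite{Moser,Mumford}. The Neumann system was applied to equivariant harmonic
maps by Uhlenbeck \cite{Uhl}, and to SL cones in \cite{Haskins}.

Section \ref{s5} contains the global analysis of the period map. It uses an
\emph{isoperiodic deformation}, an idea taken from the work of Grinevich
and Schmidt \cite{GS}; see \cite{CO,DS} for related uses. The
classification is assembled in Section \ref{s6}.

\begin{notes}
\begin{itemize}\item[]
\item[(a)] Results in \cite{Lotay} are numbered as in the arXiv version.
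The Cayley 4-folds of that paper are not considered here.
\item[(b)] Two surfaces are \emph{congruent} if an element of $\Gtwo$ takes
one to the other.
\end{itemize}
\end{notes}

\section{$\U(1)$-invariant associative cones}\label{s2}

\subsection{The evolution equation}

Write points of $\R^7=\R\oplus\C^3$ as $X=(x,z_1,z_2,z_3)$, and let $\times$
be the cross product of the $\Gtwo$ 3-form, with the conventions of
\cite{Lotay}. A cone is associative precisely when its link in $\cS^6$ is
holomorphic for $J_Xv=X\times v$. A holomorphic curve fails to be full
precisely when its cone is SL in a hyperplane \cite{BVW}.

Let $\T\subset\SU(3)$ be the diagonal maximal torus of $\Gtwo$. Up to
conjugacy, a circle subgroup $\U(1)$ is generated by
$$KX=(0,i\alpha_1z_1,i\alpha_2z_2,i\alpha_3z_3),\qquad
\alpha_1+\alpha_2+\alpha_3=0,$$
where the \emph{weights} $\alpha_j$ have rational ratios. After rescaling
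$K$ and using the Weyl group, we may assume that
\begin{equation}\label{weights}
\alpha_j=2\cos\big(\theta_0+\tfrac{2\pi}{3}(j-1)\big),\qquad
0\le\theta_0\le\tfrac\pi6 .
\end{equation}
Put $\beta_j=\alpha_k-\alpha_l$, where $(j,k,l)$ is always a cyclic
permutation of $(1,2,3)$. Then
$\beta_j=-2\sqrt3\sin(\theta_0+\frac{2\pi}3(j-1))$. The equations of
\cite[Theorem 4.2]{Lotay} are $\dot X=X\times KX$, that is,
\begin{equation}\label{ode}
\dot x=\sum_j\alpha_j|z_j|^2,\qquad
\dot z_j=-\alpha_jxz_j+i\beta_j\overline{z_kz_l}.
\end{equation}
They preserve $|X|$, which we take to be $1$, and $A=\Re(z_1z_2z_3)$. Their
flow commutes with $\T$. Thus $(s,t)\mapsto e^{sK}X(t)$ defines an action of
$\R^2$ on $\cS^6$, whose 2-dimensional orbits are holomorphic curves.

\begin{dfn}
An \emph{invariant torus} is the image of a $\U(1)$-equivariant holomorphic
immersion of a 2-torus in $\cS^6$.
\end{dfn}

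\begin{lem}\label{orbits}
The invariant tori are the compact 2-dimensional orbits of\/ $\R^2$. In
particular they are embedded. Any congruence between full invariant tori
normalises $\U(1)$.
\end{lem}

\begin{proof}
The generator of $\U(1)$ on the domain is a non-zero holomorphic vector
field on a torus. Together with its rotation by $J$, it generates a
transitive action of $\R^2$, which the immersion intertwines with the action
above. Conversely, a compact 2-dimensional orbit is an embedded copy of
$\R^2$ modulo a lattice.

The identity component of the stabiliser in $\Gtwo$ of a full invariant
torus acts on it effectively and conformally, so is a torus containing
$\U(1)$. If it had rank two, the surface would be an orbit of a maximal
torus. Some linear function would then be constant on it, hence zero by
minimality, contradicting fullness. So this group is $\U(1)$.
\end{proof}

Let $\rho=|KX|^2$. Since $K$ is a derivation of $\times$, we have
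\begin{equation}\label{neumann}
|\dot X|^2=\rho,\qquad K\dot X=X\times K^2X,\qquad
\ddot X=-K^2X-2\rho X.
\end{equation}
The last equation is a Neumann system.

\subsection{The exceptional weights}

If $\theta_0=\frac\pi6$, then $\alpha_3=0$. By \eq{neumann}, the vector
$v=(x,z_3)\in\R^3$ satisfies $\ddot v=-2\rho v$ and so stays in a plane. As
$\U(1)$ fixes $v$, no orbit is full. The other exceptional case is
$\theta_0=0$.

\begin{thm}\label{special}
Let the weights be $(2,-1,-1)$. The function
$B=|z_1|(|z_2|^2+|z_3|^2)$ is conserved, and an orbit is full if and only if
$0<B<\frac{2}{3\sqrt3}$. Each such $B$ gives a single congruence class of
orbits. There is a strictly increasing bijection
$\Phi:(0,\frac2{3\sqrt3})\to(\frac32\pi,\sqrt3\pi)$ such that these orbits
are tori if and only if\/ $\Phi(B)\in\pi\Q$.
\end{thm}

\begin{proof}
As $\beta_1=0$, we may use $\U(1)$ to make $z=z_1$ real and non-negative.
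Let $\zeta=(z_2,z_3)$ and ${\bf j}\zeta=(-i\bar z_3,i\bar z_2)$. Then
${\bf j}^2=-1$, the vectors $\zeta$ and ${\bf j}\zeta$ are Hermitian
orthogonal, and \eq{ode} reads
$$\dot x=2z^2-|\zeta|^2,\qquad\dot z=-2xz,\qquad
\dot\zeta=(x+3z\,{\bf j})\zeta .$$
So $B=z(1-x^2-z^2)$ is conserved. If $B$ is $0$ or its maximum
$\frac2{3\sqrt3}$, one of $z,\zeta,x$ vanishes identically. Otherwise
$(x,z)$ travels periodically around the oval $x^2=1-z^2-B/z$, and $\zeta$
spans $\C^2$. The span of the orbit is a sum of its intersections with the
three weight spaces, so the orbit is full. The action of $\SU(2)$ on $\zeta$
shows that $B$ determines the orbit up to congruence.

Let $z_0<0<z_-<z_+$ be the roots of $z-z^3=B$. In one period, $\zeta$ is
multiplied by $e^{{\bf j}\Phi}$, where
$$\Phi=\oint3z\,dt=3\int_{z_-}^{z_+}\frac{dz}{\sqrt{1-z^2-B/z}}\,.$$
The elements of $\U(1)$ that fix $z_1$ act on $\zeta$ by $\pm1$. Hence the
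orbit is a torus exactly when $\Phi\in\pi\Q$.

By the residue at infinity, the integrals of $(1-z^2-B/z)^{-1/2}$ over
$[z_-,z_+]$ and $[z_0,0]$ add up to $\pi$. Substituting $z=z_0\tau$ in the
second gives
$$\frac\Phi3=\pi-\int_0^1\frac{\sqrt\tau\,d\tau}
{\sqrt{(1-\tau)(1+\tau+\tau^2-z_0^{-2})}}\,.$$
As $B$ increases, $z_0^2$ increases from $1$ to $\frac43$, and the last
integral decreases strictly from $\frac\pi2$ to $\pi-\frac\pi{\sqrt3}$.
\end{proof}

\begin{remark}
The generic solution is therefore \emph{not} closed, contrary to
\cite[Theorem 4.4]{Lotay}. The argument there treats the constants
$A,B,C,D$ of \cite[Theorem 4.3]{Lotay} as independent, but they satisfy
$4A^2+C^2+D^2=B^2$.
\end{remark}

\section{Conserved quantities}\label{s3}

Throughout Sections \ref{s3}--\ref{s5} we assume that $0<\theta_0<\frac\pi6$.
Thus
$$0<\alpha_3^2<1<\alpha_2^2<3<\alpha_1^2<4,\qquad \beta_1,\beta_2<0<\beta_3.$$

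\subsection{The spectral polynomial}

Let $q=\alpha_1\alpha_2\alpha_3$, $\delta=\beta_1\beta_2\beta_3$,
$u_0=\cos6\theta_0$ and
$$u(\nu)=\tfrac12\nu(\nu-3)^2-1,\qquad\chi(\nu)=\prod_j(\nu-\alpha_j^2).$$
Note that $u(4\cos^2\theta)=\cos6\theta$. From \eq{weights} we get
\begin{gather}
\chi=2(u-u_0),\qquad q^2=2(1+u_0),\qquad\delta^2=54(1-u_0),\nonumber\\
\alpha_j(\alpha_j^2-3)=q,\qquad
\alpha_j\beta_j\chi'(\alpha_j^2)=-q\delta,\label{ident}
\end{gather}
where a prime denotes $d/d\nu$. Given a solution of \eq{ode}, put
$w_j=|z_j|^2$ and
\begin{gather*}
U=\langle(\nu+K^2)^{-1}X,X\rangle=\frac{x^2}\nu+\sum_j\frac{w_j}{\nu-\alpha_j^2},\\
V=\langle(\nu+K^2)^{-1}X,\dot X\rangle,\qquad
W=\langle(\nu+K^2)^{-1}\dot X,\dot X\rangle-1 .
\end{gather*}
By \eq{neumann},
\begin{equation}\label{lax}
\dot U=2V,\qquad\dot V=W+(\nu-2\rho)U,\qquad\dot W=2(\nu-2\rho)V.
\end{equation}
Hence $F=V^2-UW$ is conserved for every $\nu$. It has at most a simple pole
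at $\nu=0$, with residue
$$H=x^2+\sum_j\alpha_j^{-2}|x\dot z_j-\dot xz_j|^2 .$$
By \eq{ode}, $H$ is a polynomial in $X$. It vanishes only on solutions with
$x\equiv0$.

\begin{prop}\label{spectral}
There are conserved quantities $-1\le a\le u_0\le b\le1$ such that
$$R(\nu):=\nu^2\chi^2F=4\nu\,(u(\nu)-a)(u(\nu)-b).$$
They are determined by
\begin{equation}\label{ab}
(1+a)(1+b)=(1+u_0)^2H,\qquad(u_0-a)(b-u_0)=27(1-u_0^2)A^2.
\end{equation}
The monic cubic $D=\nu\chi U$ has real roots $\nu_i\in\Delta_i$, where
\begin{gather*}
\Delta_1=\{\nu\in[0,1]:u\le a\},\qquad\Delta_2=\{\nu\in[0,3]:u\ge b\},\\
\Delta_3=\{\nu\in[1,4]:u\le a\}.
\end{gather*}
\end{prop}

\begin{proof}
Let $m=|K^2X|^2$. By \eq{neumann}, $|K\dot X|^2=m-\rho^2$. So, as
$\nu\to\infty$, we have $V=O(\nu^{-2})$ and
$$\nu U=1+\frac\rho\nu+\frac m{\nu^2}+O(\nu^{-3}),\qquad
-W=1-\frac\rho\nu-\frac{m-\rho^2}{\nu^2}+O(\nu^{-3}).$$
Thus $\nu F=1+O(\nu^{-3})$, and $\nu\chi^2F-\chi^2$ is a polynomial of degree
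at most three.

Since $\Im(\bar z_j\dot z_j)=\beta_jA$, the coefficient of
$(\nu-\alpha_j^2)^{-2}$ in $F$ is $-\beta_j^2A^2$. By \eq{ident}, our
polynomial takes the same value $-q^2\delta^2A^2$ at all three roots of
$\chi$. Therefore
$$\nu\chi^2F=\chi^2+h\chi-q^2\delta^2A^2$$
for a real constant $h$. This is a quadratic in $u$ with real roots
$a\le u_0\le b$. Evaluating at $\nu=0$ and $\nu=\alpha_j^2$ gives \eq{ab},
and $H\ge0$ gives $a\ge-1$.

Suppose that $A\ne0$. Then every $w_j>0$, so the roots of $D$ satisfy
$$0\le\nu_1<\alpha_3^2<\nu_2<\alpha_2^2<\nu_3<\alpha_1^2.$$
Thus $u(\nu_1),u(\nu_3)<u_0<u(\nu_2)$. Moreover,
\begin{equation}\label{RD}
R=(\tfrac12\dot D)^2-D\cdot\nu\chi W,
\end{equation}
so $R(\nu_i)\ge0$. It follows that $u(\nu_1),u(\nu_3)\le a$ and
$b\le u(\nu_2)\le1$. The case $A=0$ follows by continuity.
\end{proof}

\subsection{The level sets}

Let $\cR=[-1,u_0]\times[u_0,1]$ and
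$\cR^*=\{(a,b)\in\cR:-1<a<b\}$. By \eq{ab}, a point of $\cR$ determines $H$
and $\pm A$. The two signs of $A$ are exchanged by the symmetry
$X(t)\mapsto-X(-t)$ of \eq{ode}.

\begin{lem}\label{degenerate}
Every full invariant torus has $(a,b)\in\cR^*$.
\end{lem}

\begin{proof}
If $a=-1$, then $H=0$ and $x\equiv0$. Suppose that $a=b$, so that
$F=1/\nu$, and that the orbit is a torus. Then $X(L)\in\U(1)X(0)$ for some
$L>0$, and $\rho,U,V,W$ have period $L$.

By \eq{lax}, the quadratic form $U\dot f^2-2Vf\dot f+Wf^2$ is constant on
solutions of Hill's equation $\ddot f=(\nu-2\rho)f$. For $\nu>0$, away from
the poles, this form is indefinite. The monodromy preserves it and has
determinant $1$, so it has real eigenvalues. Hence $|{\rm trace}|\ge2$ for
all $\nu>0$. However, some $z_j$ is a non-zero bounded solution with
$\nu=\alpha_j^2$, and there $|{\rm trace}|\le2$. This is impossible, because
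the set where $|{\rm trace}|\le2$ is the closure of the set where
$|{\rm trace}|<2$ \cite[Chapter 2]{MW}.
\end{proof}

\begin{prop}\label{slice}
Let $(a,b)\in\cR^*$ and fix a value of $A$ allowed by \eq{ab}. The set of
points in this level set with $x=0$ and $\dot x>0$ is, modulo $\T$, a circle
if $b<1$ and a single point if $b=1$.
\end{prop}

\begin{proof}
Write $z_1z_2z_3=A+iI$. The functions $x,w_j,A,I$ separate $\T$-orbits. When
$x=0$ we have $U=(\nu-\nu_2)(\nu-\nu_3)/\chi$. Evaluating at $\nu=0$ and
$\nu=3$, and multiplying the three residues, gives
$$\sum_j\frac{w_j}{\alpha_j^2}=\frac{\nu_2\nu_3}{q^2},\qquad
q\dot x=(3-\nu_2)(3-\nu_3),\qquad
w_1w_2w_3=-\frac{\chi(\nu_2)\chi(\nu_3)}{q^2\delta^2}.$$
In particular $\dot x>0$ means $\nu_3<3$. Let $u_i=u(\nu_i)$. As
$H=\dot x^2\sum w_j/\alpha_j^2$ and $A^2+I^2=w_1w_2w_3$, the equations
\eq{ab} become
\begin{gather*}
(1+u_2)(1+u_3)=(1+a)(1+b),\\
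27(1-u_0)(1+u_2)I^2=(u_2-a)(u_2-b).
\end{gather*}
The solutions $(\nu_2,I)$ of the second equation with $\nu_2\in\Delta_2$ form
a circle if $b<1$ and a point if $b=1$. For each of them, the first equation
has a unique solution $\nu_3\in\Delta_3$ with $\nu_3<3$. The residues $w_j$
of $U$ are then non-negative, with sum $1$ and product $A^2+I^2$. So they
define one $\T$-orbit in the level set.
\end{proof}

\section{The closing conditions}\label{s4}

\subsection{The periods}

For $-1<a<b\le1$, define $0\le\theta_1<\theta_2<\frac\pi6$ by
$\cos6\theta_1=b$ and $\cos6\theta_2=a$. We use the substitution
$\nu=4\cos^2\theta$ and write
$$u=\cos6\theta,\qquad S=\sin6\theta,\qquad Y=\sqrt{|(u-a)(u-b)|}.$$
For a real affine function $\ell(u)$ let
$$\eta(\theta)=e^{i\theta}\big(S-i\ell(u)\big).$$
Then $\eta(-\theta)=-\overline{\eta(\theta)}$ and
$\eta(\theta+\frac\pi3)=\varepsilon\eta(\theta)$, where
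$\varepsilon=e^{i\pi/3}$. If $b<1$ we impose the conditions
\begin{equation}\label{gaps}
\int_{-\theta_1}^{\theta_1}\frac{\eta\,d\theta}Y=0,\qquad
\int_{\theta_2}^{\pi/3-\theta_2}\frac{\eta\,d\theta}Y=0 .
\end{equation}
By the symmetries of $\eta$, these are the two real equations
\begin{align}
\int_0^{\theta_1}\frac{\ell(u)\cos\theta}Y\,d\theta
&=\int_0^{\theta_1}\frac{S\sin\theta}Y\,d\theta,\label{g1}\\
\int_{\theta_2}^{\pi/6}\frac{\ell(u)\cos(\frac\pi6-\theta)}Y\,d\theta
&=-\int_{\theta_2}^{\pi/6}\frac{S\sin(\frac\pi6-\theta)}Y\,d\theta .\label{g2}
\end{align}
They prescribe a positive value for $\ell$ at a point of $(b,1)$ and a
negative value at a point of $(-1,a)$. So they determine $\ell$ uniquely, and
its slope $\lambda$ is positive. If $b=1$ we replace \eq{g1} by $\ell(1)=0$,
with the same conclusion.

\begin{dfn}\label{periods}
With this choice of $\ell$, let
$$\omega=\int_{\theta_1}^{\theta_2}\frac{\eta\,d\theta}Y,\qquad
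\kappa=\int_{\theta_0}^{\theta_2}\frac{\eta\,d\theta}Y,$$
the second for $(a,b)\in\cR^*$. The \emph{periods} are
$$r=\frac32+\frac{\sqrt3}2\,\frac{\Im\omega}{\Re\omega},\qquad
\sigma=\frac{\sqrt3\,\Im(e^{-i\theta_0}\kappa)}{\cos\theta_0\,\Re\omega}.$$
We shall see that $\Re\omega>0$.
\end{dfn}

\subsection{Closed orbits}

\begin{thm}\label{closing}
Every orbit with $(a,b)\in\cR^*$ is full and meets $\{x=0,\ \dot x>0\}$. If
$b<1$, it is a torus if and only if $r$ and $\sigma$ are rational. If $b=1$,
it is a torus if and only if $\sigma$ is rational.
\end{thm}

\begin{proof}
We may assume that $A\ge0$. Suppose first that $b<1$, so that $R$ has simple
roots.

\smallskip\noindent\emph{Step 1: the motion of the $\nu_i$.}
Let $\Gamma_i$ be the oval of the curve $y^2=R(\nu)$ lying over $\Delta_i$.
Put $y_i=-\frac12\dot D(\nu_i)$. By \eq{RD}, $p_i=(\nu_i,y_i)\in\Gamma_i$, and
$\dot\nu_i=2y_i/D'(\nu_i)$. Where $y_i=0$, \eq{lax} and \eq{RD} give
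$\dot y_i=R'(\nu_i)/D'(\nu_i)$. So the nowhere vanishing form $d\nu/2y$ takes
the value $1/D'(\nu_i)$ on $\dot p_i$ at all times. By Lagrange
interpolation,
\begin{equation}\label{abel}
\sum_i\frac{\nu_i^n\,\dot\nu_i}{2y_i}=0,\,0,\,1\qquad\text{for $n=0,1,2$}.
\end{equation}
Integrating the forms $\nu^nd\nu/2y$ defines the Abel map from
$\Gamma_1\times\Gamma_2\times\Gamma_3$ to $\R^3$ modulo their periods over
the ovals. The Vandermonde determinant shows that these periods form a
lattice and that the map is a local diffeomorphism. It is an isomorphism on
fundamental groups, hence a diffeomorphism, and by \eq{abel} it makes the
motion linear. So $p_i$ circles $\Gamma_i$ with a mean frequency $f_i>0$,
and $p=(p_1,p_2,p_3)$ is periodic if and only if the $f_i$ are commensurable.

Let $s_i=(-1)^{i-1}$ be the sign of $D'(\nu_i)$. For continuous $\phi$, time
averages are given by
\begin{equation}\label{average}
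\Big\langle\frac{\phi(\nu_i)}{D'(\nu_i)}\Big\rangle
=s_if_i\int_{\Delta_i}\frac{\phi\,d\nu}{|R|^{1/2}} .
\end{equation}

\smallskip\noindent\emph{Step 2: the rotation numbers.}
On the upper half-plane choose $\sqrt R\sim\nu^{7/2}$ and put
$$\Omega(\nu)=\sqrt{R(\nu)}\,\Big\langle\frac1{D(\nu)}\Big\rangle
=\sqrt{R(\nu)}\sum_is_if_i\int_{\Delta_i}
\frac{d\xi}{(\nu-\xi)|R(\xi)|^{1/2}}.$$
On $\Delta_i$ we have $\sqrt R=-s_i|R|^{1/2}$. Cauchy's formula then shows
that, near $\Delta_i$, the function $\Omega-i\pi f_i$ is $\sqrt R$ times a
holomorphic function. Away from the $\Delta_i$ the same is true of $\Omega$,
and $\Omega\sim\sqrt\nu$ at infinity. Hence $P=\sqrt R\,\Omega'$ is a real
cubic with leading coefficient $\frac12$. As $\Omega=i\pi f_i$ at both ends of
$\Delta_i$,
\begin{equation}\label{Pgaps}
\int_{\Delta_i}\frac{P\,d\nu}{|R|^{1/2}}=0\qquad\text{for $i=1,2,3$.}
\end{equation}
These conditions determine $P$, since a non-zero quadratic cannot change sign
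in three disjoint intervals.

Now $|R|^{-1/2}d\nu=-2\sin\theta\,d\theta/Y$, and $\Re\eta=P_0(\nu)\sin\theta$
for the cubic
$$P_0=\tfrac12\nu(\nu-1)(\nu-3)+\ell(u(\nu)).$$
The intervals $\Delta_3,\Delta_2,\Delta_1$ correspond to the $\theta$-intervals
$$[\theta_2,\tfrac\pi3-\theta_2],\qquad
[\tfrac\pi3-\theta_1,\tfrac\pi3+\theta_1],\qquad
[\tfrac\pi3+\theta_2,\tfrac\pi2].$$
Equations \eq{gaps}, the symmetries of $\eta$ and the evenness of $\Re\eta$
about $\frac\pi2$ show that $P_0$ satisfies \eq{Pgaps}. So $P=\frac c2P_0$,
where $c=2/(1+\lambda)>0$.

Let $N=\Im\Omega$, regarded as a function of $\theta\in[0,\frac\pi2]$. It is
continuous, vanishes at $\theta_1$, and equals $\pi f_i$ on $\Delta_i$. Inside
the three intervals where $u\in(a,b)$, it satisfies
$$N=|R|^{1/2}\big\langle|D|^{-1}\big\rangle,\qquad
dN=\pm c\,\Re\eta\,d\theta/Y,$$
with signs $+,-,+$ in turn. Using the symmetries of $\eta$ and
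$\varepsilon+\bar\varepsilon=1$, we find
\begin{equation}\label{freq}
\pi f_3=c\Re\omega,\qquad\pi f_2=c\Re(\omega+\bar\varepsilon\omega),\qquad
\pi f_1=2c\Re\omega .
\end{equation}
Thus $\Re\omega>0$, $f_1=2f_3$ and $f_2=rf_3$. So $p$ is periodic if and only
if $r\in\Q$. The points $\alpha_1^2,\alpha_2^2,\alpha_3^2$ correspond to
$\theta_0$, $\frac\pi3-\theta_0$, $\frac\pi3+\theta_0$, and there $N$ takes
the values
\begin{gather*}
N_1=\pi f_3-c\Re\kappa,\qquad N_2=\pi f_3+c\Re(\bar\varepsilon\kappa),\\
N_3=2\pi f_3-c\Re(\varepsilon\kappa).
\end{gather*}

\smallskip\noindent\emph{Step 3: the phases.}
If the orbit is a torus, then $p$ is periodic. Conversely, $p$ determines $D$
and $\dot D$, hence $x^2$, $w_j$ and $\dot w_j$. Since
$\dot w_1=-2\alpha_1xw_1+2\beta_1I$, it determines the $\T$-orbit of $X$ up
to two choices. So if $p$ is periodic, there are a period $L$ of $p$ and
$\tau\in\T$ with $X(t+L)=\tau X(t)$. Note that $Lf_3\in\Z$.

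Suppose that $A>0$. No $z_j$ vanishes, and the orbit is a torus exactly when
some power of $\tau$ lies in $\U(1)$. The derivative of $\arg z_j$ is
$\beta_jA/w_j$. By \eq{ident}, its absolute value is $|R|^{1/2}/|D|$
evaluated at $\alpha_j^2$. So $\tau_j=e^{iL\vartheta_j}$, where
$$\vartheta=(-N_1,-N_2,N_3)=\pi f_3\,(-1,-1,2)
+c\,\big(\Re(e^{2\pi i(j-1)/3}\kappa)\big)_{j=1,2,3}.$$
An integer multiple of $\beta/\alpha_1$ defines a character of $\T$ whose
kernel has identity component $\U(1)$. The orbit is therefore a torus exactly
when
$$\frac{\beta\cdot\vartheta}{\pi f_3\alpha_1}
=\frac{3\beta_3}{\alpha_1}+\frac32\,\sigma$$
is rational, that is, when $\sigma\in\Q$.

Suppose that $A=0$. Then $z_j$ solves a real linear second-order equation and
$\Im(\bar z_j\dot z_j)=0$, so it stays on a real line. Hence $X(2L)=X(0)$ and
the orbit is a torus. In this case $\theta_0$ is $\theta_2$ or $\theta_1$, so
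$\sigma$ is $0$ or $2r-3-\sqrt3\tan\theta_0$. As
$\sqrt3\tan\theta_0=-\beta_1/\alpha_1\in\Q$, the condition $\sigma\in\Q$ holds
automatically.

\smallskip\noindent\emph{Step 4: the remaining claims.}
If $b=1$, then $\nu_2\equiv1$. We divide $D$ by $\nu-1$ and $R$ by
$(\nu-1)^2$, and repeat the argument with the two ovals $\Gamma_1,\Gamma_3$.
The condition \eq{Pgaps} for $i=2$ is replaced by $P(1)=0$, which $P_0$
satisfies because $\ell(1)=0$. The formulae for $f_1$, $f_3$ and $N_j$ are
unchanged. Now $f_1=2f_3$ makes $p$ periodic, and only the condition on
$\sigma$ remains.

In both cases $\nu_1$ returns to $0$ repeatedly, so $x$ has infinitely many
zeros. They are simple because $H>0$, so $\dot x>0$ at every other one. No
$z_j$ vanishes identically, since no $\nu_i$ stays at $\alpha_j^2$. The span
of the orbit is a sum of weight spaces of $K$, so it is $\R^7$.
\end{proof}

\section{The period map}\label{s5}

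\subsection{The first period}

The period $r$ is defined on the triangle $\cT=\{-1<a<b<1\}$ and does not
involve $\theta_0$. Write $a=\tanh v_1$, $b=\tanh v_2$ and $d=v_2-v_1>0$.
Define
$$C(v)=\cos\big(\tfrac16\arccos\tanh v\big),\qquad
m_d(\tau)=\big(\sinh\tau\,\sinh(\tau+d)\big)^{-1/2}.$$
The function $C$ increases from $\frac{\sqrt3}2$ to $1$, with positive
derivative.

\begin{lem}\label{rlem}
On $\cT$ we have $\Re\omega>0$ and
\begin{equation}\label{rformula}
r=\sqrt3\;\frac{\int_0^\infty C(\tau-v_1)\,m_d(\tau)\,d\tau}
{\int_0^\infty C(\tau+v_2)\,m_d(\tau)\,d\tau}\,.
\end{equation}
Consequently $\partial r/\partial v_1+\partial r/\partial v_2<0$, and $(r,d)$
is a diffeomorphism from $\cT$ onto $(\frac32,2)\times(0,\infty)$.
\end{lem}

\begin{proof}
Propositions \ref{spectral} and \ref{slice}, and Steps 1 and 2 above, do not
use the rationality of the weights. So \eq{freq} holds at any point of $\cT$,
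on choosing $\theta_0\in(\theta_1,\theta_2)$. Let
$$J_1=\int_0^{\theta_1}\frac{\cos\theta}Y\,d\theta,\qquad
J_2=\int_{\theta_2}^{\pi/6}\frac{\cos(\frac\pi6-\theta)}Y\,d\theta .$$
The integrals of $\sin\theta\,d\theta/Y$ over $\Delta_1,\Delta_2,\Delta_3$ are
$J_2,\sqrt3J_1,J_2$. Since $\sum1/D'(\nu_i)=0$, \eq{average} gives
$(f_1+f_3)J_2=\sqrt3f_2J_1$. Thus $r=\sqrt3J_2/J_1$.

Substituting $u=\tanh v$ makes $d\theta/Y$ a constant multiple of
$$\big(\sinh(v-v_1)\sinh(v-v_2)\big)^{-1/2}dv.$$
Putting $v=v_2+\tau$ in $J_1$ and $v=v_1-\tau$ in $J_2$ gives \eq{rformula}.
For fixed $d$, this expression decreases from $2$ to $\frac32$, with negative
derivative, as $v_1$ runs over $\R$.
\end{proof}

\subsection{An isoperiodic deformation}

In the rest of this section a dot denotes differentiation along a path in the
$(a,b)$-plane.

\begin{prop}\label{flow}
Along the vector field
\begin{equation}\label{field}
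\dot a=-(1-a^2)\,\ell(b),\qquad\dot b=-(1-b^2)\,\ell(a)
\end{equation}
on $\cT$, the following hold.
\begin{itemize}
\item[{\rm(a)}] $\dot r=0$ and $\dot d>0$.
\item[{\rm(b)}] In the interior of\/ $\cR$, $\dot\sigma$ is a positive
multiple of $-\ell(a)\ell(b)$.
\item[{\rm(c)}] Wherever $\ell(a)\ell(b)$ vanishes, its derivative is
negative.
\end{itemize}
\end{prop}

\begin{proof}
For a real affine function $g(u)$ and $\gamma\in\R$, put
$E=e^{i\theta}(g(u)+i\gamma S)/Y$. Using $S^2=1-u^2$, we calculate
\begin{align}
\frac{\partial E}{\partial\theta}&=\frac{e^{i\theta}}Y\Big[ig(u)-\gamma S
-3i\gamma(a+b)+3\sum_{e=a,b}\frac{g(e)S+i\gamma(1-e^2)}{u-e}\Big],\label{exact}\\
\Big(\frac\eta Y\Big)^{\textstyle\cdot}&=\frac{e^{i\theta}}Y\Big[-i\dot\ell(u)
-\frac{i\lambda}2(\dot a+\dot b)+\sum_{e=a,b}
\frac{\dot e\,(S-i\ell(e))}{2(u-e)}\Big],\nonumber
\end{align}
where $\dot\ell$ is obtained by differentiating the coefficients of $\ell$.
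The two sums agree provided that
\begin{equation}\label{match}
6g(e)=\dot e,\qquad6\gamma(1-e^2)=-\dot e\,\ell(e)\qquad\text{for $e=a,b$.}
\end{equation}
In that case
\begin{gather}
\Big(\frac\eta Y\Big)^{\textstyle\cdot}-\frac{\partial E}{\partial\theta}
=\frac{e^{i\theta}}Y\big(\gamma S-i\tilde\ell(u)\big),\quad\text{where}\label{diff}\\
\tilde\ell=\dot\ell+\frac\lambda2(\dot a+\dot b)+g-3\gamma(a+b).\nonumber
\end{gather}
For the field \eq{field}, we can solve \eq{match} with
$\gamma=\frac16\ell(a)\ell(b)$.

Continue $Y$ analytically from the interval of integration. Each integral in
\eq{gaps}, and also $\omega$, is then half the integral around a loop
enclosing two branch points. Likewise $\kappa$ is half the integral along a
path from $\theta_0$, around $\theta_2$, and back to $\theta_0$ on the other
sheet. We may therefore differentiate under the integral sign. The exact term
contributes $0$ on the loops and $-E(\theta_0)$ for $\kappa$.

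Differentiating \eq{gaps} shows that the right-hand side of \eq{diff} has zero
integral over both intervals. By the uniqueness of $\ell$, we get
$\tilde\ell=\gamma\ell$. Hence $\dot\omega=\gamma\omega$ and
$\dot\kappa=\gamma\kappa-E(\theta_0)$. So $\dot r=0$ and
\begin{equation}\label{sigmadot}
\dot\sigma=-\frac{\sqrt3\,\gamma\,S(\theta_0)}
{\cos\theta_0\;Y(\theta_0)\,\Re\omega}\,.
\end{equation}
Also $\dot d=\ell(b)-\ell(a)>0$. This proves (a) and (b).

For (c), suppose that $\ell(b)=0$. Then $\ell(a)<0$, $\dot a=\gamma=0$ and
$\dot b>0$. From $\tilde\ell(b)=0$ we find that the derivative of $\ell(b)$ is
$$\dot\ell(b)+\lambda\dot b=\tfrac16(3\lambda-1)\,\dot b .$$
We claim that $\lambda>\frac13$. Apply \eq{exact} with $g=u-b$ and
$\gamma=0$, integrate around $[-\theta_1,\theta_1]$ and take imaginary parts.
Since $u>b$ on this interval,
$$\int_0^{\theta_1}\frac{(u-b)\cos\theta}Y\,d\theta
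=3\int_0^{\theta_1}\frac{b-a}{u-a}\,\frac{S\sin\theta}Y\,d\theta
<3\int_0^{\theta_1}\frac{S\sin\theta}Y\,d\theta .$$
As $\ell=\lambda(u-b)$, comparison with \eq{g1} proves the claim. So (c)
holds where $\ell(b)=0$.

The reflection $\theta\mapsto\frac\pi6-\theta$ exchanges \eq{g1} and \eq{g2},
and sends $(a,b,\ell(u))$ to $(-b,-a,-\ell(-u))$. It preserves \eq{field} and
$\ell(a)\ell(b)$, which gives (c) where $\ell(a)=0$.
\end{proof}

\begin{thm}\label{fold}
The map $(r,\sigma):\cR\cap\cT\to\R^2$ is injective on each of the sets
$\{\ell(a)\ell(b)\ge0\}$ and $\{\ell(a)\ell(b)\le0\}$. In the interior of\/
$\cR$ it is a local diffeomorphism away from the smooth curve
$\ell(a)\ell(b)=0$. This curve always meets the interior of\/ $\cR$, and there
is a non-empty open set of values that are taken exactly twice.
\end{thm}

\begin{proof}
By Lemma \ref{rlem} and Proposition \ref{flow}(a), each level set of $r$ in
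$\cT$ is a single integral curve of \eq{field}. By part (c), it consists of an
initial arc on which $\ell(a)\ell(b)\ge0$ and a final arc on which
$\ell(a)\ell(b)\le0$. Either arc may be empty, and the product vanishes only
where they meet. On each arc $a$ and $b$ are strictly monotone. So the
conditions $a\le u_0\le b$ cut out a subarc whose interior lies in the
interior of $\cR$. On this subarc $\sigma$ is continuous, and strictly
monotone by part (b). This proves the first two statements.

When $a=-b$, the reflection above shows that $\ell$ is odd, so
$\ell(a)\ell(b)<0$. Such points lie in the interior of $\cR$ if $b>|u_0|$. We
now find points where the product is positive.

We have $u_0\ne0$, because $\sqrt3\tan\theta_0$ is rational and
$\sqrt3\tan\frac\pi{12}$ is not. Using the reflection, we may assume that
$u_0=\tanh v_0$ with $v_0>0$. Consider the side $v_1=v_0$ of $\cR$, and let
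$r_0=\sqrt3\,C(-v_0)/C(v_0)$. By \eq{rformula}, $r-r_0$ is a positive constant
times $M_d\big/\!\int_0^\infty C(\tau+v_2)m_d\,d\tau$, where
$$M_d=\int_0^\infty\Big(\frac{C(\tau-v_0)}{C(-v_0)}
-\frac{C(\tau+v_0+d)}{C(v_0)}\Big)m_d(\tau)\,d\tau .$$
As $d\to0$, the integral of $m_d$ tends to infinity and is $O(|\log d|)$.
Since $C$ is Lipschitz and $m_d\le1/\sinh\tau$,
$$M_d\longrightarrow\int_0^\infty\Big(\frac{C(\tau-v_0)}{C(-v_0)}
-\frac{C(\tau+v_0)}{C(v_0)}\Big)\frac{d\tau}{\sinh\tau}<\infty .$$
The derivative of $\log C$ is $\frac16\sech v\,\tan(\frac16\arccos\tanh v)$.
For $\tau>0$, both factors are larger at $\tau-v_0$ than at $\tau+v_0$. Hence
the limit is positive, and $r$ tends to $r_0$ from above as $d\to0$.

It follows that $\partial r/\partial v_2>0$ somewhere on this side. The
equation $\dot r=0$ can be written as
$$\big(\ell(b)-\ell(a)\big)\frac{\partial r}{\partial v_2}
=\ell(b)\Big(\frac{\partial r}{\partial v_1}+\frac{\partial r}{\partial v_2}\Big).$$
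By Lemma \ref{rlem}, we have $\ell(a)<\ell(b)<0$ at that point, and so at
nearby interior points.

Thus $\ell(a)\ell(b)$ vanishes at some interior point of $\cR$. There
$\sigma$ has a non-degenerate minimum along the level curve of $r$, by
Proposition \ref{flow}(b) and (c). The minimum persists on nearby level
curves, and the values just above it are taken twice.
\end{proof}

\begin{remark}
The proof also shows which values occur. Extend $\sigma$ to $\cT$ by
replacing the lower limit in $\kappa$ by the nearest point of
$[\theta_1,\theta_2]$. Off the interior of $\cR$ it then equals $0$ or
$2r-3-\sqrt3\tan\theta_0$. On a level curve of $r$, let $\sigma_*$ be its
infimum and let $\sigma_0,\sigma_\infty$ be its limits as $d\to0,\infty$. Any
number other than $\sigma_*$ and these two special values is taken once for
each of the intervals $(\sigma_*,\sigma_0)$ and $(\sigma_*,\sigma_\infty)$
that contains it. We do not have a closed formula for $\sigma_*$.
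\end{remark}

\subsection{The side $b=1$}

\begin{prop}\label{edge}
On the side $b=1$, the period $\sigma$ is a strictly decreasing bijection from
$a\in(-1,u_0]$ onto $[0,\sigma_{\max})$, where
\begin{equation}\label{smax}
\sigma_{\max}=\frac2{\alpha_1}\Big(\sqrt{2(\alpha_1^2+\alpha_2^2+\alpha_3^2)}
-\alpha_1+\alpha_2\Big).
\end{equation}
\end{prop}

\begin{proof}
Here $\ell=\lambda(u-1)$. Take $\dot a=1$ and $\dot b=0$. Then \eq{match}
holds with $g(1)=0$ and $\gamma=\lambda/(6(1+a))>0$. In \eq{diff} we have
$\tilde\ell(1)=0$, so differentiating the second equation of \eq{gaps} again
gives $\tilde\ell=\gamma\ell$. Now $\dot\omega=\gamma\omega-E(0+)$, and
$E(0+)$ is purely imaginary. Hence \eq{sigmadot} still holds, and
$\dot\sigma<0$. At $a=u_0$ we have $\kappa=0$.

As $a\to-1$, \eq{g2} gives $\lambda=O(1+a)$. On $[0,\theta_2]$,
$$\frac{S\,|d\theta|}Y=\frac{|du|}{6\sqrt{(u-a)(1-u)}},\qquad
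\frac{|\ell\,d\theta|}Y=\frac{\lambda\,|du|}{6\sqrt{(1+u)(u-a)}}.$$
The second measure has total mass tending to $0$, and the first converges to
$d\theta$. So $\omega$ and $\kappa$ tend to the integrals of $e^{i\theta}$
over $[0,\frac\pi6]$ and $[\theta_0,\frac\pi6]$. Thus $\sigma$ tends to
$2\sqrt3\,(1-\cos(\frac\pi6-\theta_0))/\cos\theta_0$, which is \eq{smax}.
\end{proof}

\section{The classification}\label{s6}

We can now list all the $\U(1)$-invariant associative $T^2$-cones that are
not special Lagrangian.

\begin{thm}\label{main}
Let $\U(1)\subset\Gtwo$ be a circle subgroup, with weights ordered as in
\eq{weights}.
\begin{itemize}
\item[{\rm(a)}] If a weight vanishes, there are no full invariant tori.
Otherwise the full invariant tori are embedded, and their union is dense in
$\cS^6$ and has measure zero.
\item[{\rm(b)}] If the weights are proportional to $(2,-1,-1)$, then
$\Phi/\pi$ is a bijection from the congruence classes of full invariant tori
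to $\Q\cap(\frac32,\sqrt3)$.
\item[{\rm(c)}] If the weights are non-zero and distinct, the full invariant
tori are as follows, up to the action of\/ $\T$ and $X\mapsto-X$.
\begin{itemize}
\item[{\rm(i)}] There is one torus with $b=1$ for each rational
$\sigma\in[0,\sigma_{\max})$, with $\sigma_{\max}$ given by \eq{smax}.
\item[{\rm(ii)}] There is one family, parameterised finite-to-one by a
circle, for each $(a,b)\in\cR\cap\cT$ at which the periods $r$ and $\sigma$ of
Definition \ref{periods} are both rational.
\end{itemize}
Tori with different values of $(a,b)$ are not congruent.
\item[{\rm(d)}] In case {\rm(c)}, at most two of the families {\rm(ii)} have
the same periods $(r,\sigma)$. For every such choice of weights, infinitely
many pairs $(r,\sigma)\in\Q^2$ belong to exactly two families.
\end{itemize}
\end{thm}

\begin{proof}
By Lemma \ref{orbits}, the tori are embedded orbits, and a congruence between
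full ones normalises $\U(1)$. It therefore preserves $B$ in case (b), and
$A^2$ and $H$ in case (c). Part (b) now follows from Theorem \ref{special}.

For (c), Lemma \ref{degenerate} and Theorem \ref{closing} identify the values
of $(a,b)$ that carry full tori. At such a value every orbit is a torus. It
meets $\{x=0,\ \dot x>0\}$ in a finite non-empty set of $\U(1)$-orbits.
Propositions \ref{slice} and \ref{edge} then give (i) and (ii). Part (d)
follows from Theorem \ref{fold}, since an open set contains infinitely many
rational points.

It remains to prove (a). A vanishing weight was treated in Section \ref{s2}.
In the other cases, only countably many values of $B$, or of $(a,b)$, carry
full tori. Each level set lies in a proper algebraic subset of $\cS^6$, so the
union has measure zero. By Theorems \ref{special} and \ref{fold}, these values
are dense in the respective ranges. The polynomial maps $B^2$ and $(A^2,H)$
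have images with non-empty interior, the latter by Proposition \ref{slice}.
They are therefore submersions on dense open sets, and the union of the tori
is dense.
\end{proof}

\end{document}
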